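\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Tv}{T^\vee}
\newcommand{\q}{/\!/}
\newcommand{\tW}{\widetilde W}
\newcommand{\rG}{\mathrm G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mat}{\mathrm M}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ka}{\mathsf a}
\newcommand{\kb}{\mathsf b}
\newcommand{\kd}{\mathsf d}
\newcommand{\bc}{\mathbf c}

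\begin{document}
\title[Idempotents and the principal series of $\rG_2$]{Idempotents and
extended quotients in the principal series of the $p$-adic group $\rG_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Baum and Plymen showed that each Bernstein component in the
principal series of the $p$-adic group $\rG_2$ is modelled by an extended
quotient, in a way which accounts for reducibility, infinitesimal characters
and temperedness. We give a simpler proof of their theorem.

We filter the affine Hecke algebra of the component by at most six
idempotents. The corner algebras of the filtration are computed from the
defining relations, and they are the coordinate algebras of the pieces of the
extended quotient. Neither the asymptotic Hecke algebra nor any prior
classification of representations is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
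\tableofcontents

\section{Introduction}

It is a delicate matter to decide when an induced representation of a
reductive $p$-adic group reduces, and into how many pieces. Aubert, Baum and
Plymen conjectured in \cite{ABP1,ABP2} that the answer is encoded by an
extended quotient, and in \cite{ABP} they proved this for the principal series
of $\rG_2$. In this article we give a simpler proof of their theorem.

Let $F$ be a nonarchimedean local field, with ring of integers $\mathfrak o$,
uniformizer $\varpi$, and residue field of order $q$ and characteristic $p$.
Let $T$ be a maximal split torus of $G=\rG_2(F)$, let $\Tv\subset\rG_2(\C)$ be
its dual, and put $X=X_*(T)=X(\Tv)$. Each $t\in\Tv$ defines an unramified
character $\chi_t$ of $T$ by $\chi_t(x(\varpi))=x(t)$ for $x\in X$.

Fix an inertial class $\fs=[T,\lambda]_G$. After an unramified twist we have
$\lambda(x(\varpi))=1$ for all $x\in X$. Then $\lambda$ is unitary, and
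Bernstein's finite group $W^\fs$ is its stabilizer in the Weyl group of $G$.
Throughout we write
\[W=W^\fs,\qquad k=\cO(\Tv/W),\qquad v=\sqrt q .\]
Let $\cH^\fs(G)$ be the Bernstein ideal of $\fs$, and let
$inf.ch.\colon\Irr(G)^\fs\to\Tv/W$ be the infinitesimal character. Its fibre
over $Wt$ consists of the constituents of the normalized principal series
$I(\lambda\chi_t)$. Let $\fR^\fs\subset\Tv/W$ be the set where
$I(\lambda\chi_t)$ is reducible. The \emph{extended quotient} is
\[\Tv\q W=\widetilde{\Tv}/W,\qquad
\widetilde{\Tv}=\{(w,t)\in W\times\Tv: wt=t\},\]
where $u(w,t)=(uwu^{-1},ut)$. We write $[w,t]$ for its points and
$\pi[w,t]=Wt$ for the projection. The points $[1,t]$ form a copy of $\Tv/W$.

A $k$-algebra has \emph{finite type} if it is finitely generated as a
$k$-module. A morphism $\psi\colon A\to B$ of such algebras, not necessarily
unital, is \emph{spectrum preserving} if the preimage of each primitive ideal
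of $B$ lies in exactly one primitive ideal of $A$, and the resulting map
$\mathrm{Prim}\,B\to\mathrm{Prim}\,A$ is bijective. \emph{Geometric
equivalence} $\asymp$ is generated by three moves \cite{ABP1}:
\begin{itemize}
\item[(i)] Morita equivalence of $k$-algebras;
\item[(ii)] a morphism of finite type $k$-algebras which respects finite
filtrations by ideals and is spectrum preserving on the successive quotients;
\item[(iii)] deformation of central character: if a unital map from $k$ to the
centre of $A[\tau,\tau^{-1}]$ gives $A$ a finite type $k$-structure for every
value of $\tau\in\C^\times$, then these structures are all equivalent.
\end{itemize}
Each move induces a bijection on simple modules.

\smallskip
\noindent\textbf{Main result.} The following is the main theorem of \cite{ABP}.

\begin{thm}\label{thm:main}
Let $G=\rG_2(F)$ with $p\ne2,3,5$, and let $\fs=[T,\lambda]_G$.
\begin{enumerate}
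\item There is a geometric equivalence $\cH^\fs(G)\asymp\cO(\Tv\q W)$. It
determines a bijection $\mu\colon\Tv\q W\to\Irr(G)^\fs$.
\item There is a flat family $(\fX_\tau)_{\tau\in\C^\times}$ of subschemes of
$\Tv/W$ such that $\fX_1$ and $\fX_{\sqrt q}$ are reduced and
\[\fX_1=\pi(\Tv\q W-\Tv/W),\qquad \fX_{\sqrt q}=\fR^\fs .\]
\item The bijection $\mu$ admits a correcting system of cocharacters.
\item The equivalence in {\rm(1)} can be chosen so that
$inf.ch.\circ\mu=\pi_{\sqrt q}$.
\item If $E$ is the maximal compact subgroup of $\Tv$, then $\mu(E\q W)$ is the
set of tempered representations in $\Irr(G)^\fs$.
\end{enumerate}
\end{thm}

\noindent\textbf{Correcting system of cocharacters.} The irreducible components
$Z$ of $\Tv\q W$ are to be labelled by two-sided cells of $\tW=X\rtimes W$, with
$\Tv/W$ labelled by the lowest cell $\bc_0$. A correcting system assigns to each
$Z$ a cocharacter $h_Z\colon\C^\times\to\Tv$ which depends only on the label and
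is trivial for $\bc_0$. On a suitable irreducible component of $\widetilde{\Tv}$
lying over $Z$, the map $(w,t)\mapsto W\cdot h_Z(\tau)t$ must factor through $Z$
for every $\tau\in\C^\times$. The resulting morphisms
$\pi_\tau\colon\Tv\q W\to\Tv/W$ must be finite, and must satisfy (4) and
\begin{equation}\label{eq:support}
\pi_\tau(\Tv\q W-\Tv/W)=(\fX_\tau)_{\mathrm{red}} .
\end{equation}

\begin{rem}
The proof in \cite{ABP} passes through Lusztig's asymptotic algebra
\cite{LIII}, the theorem of Baum and Nistor \cite{BN}, and Xi's computations of
based rings \cite{Xi}. It then compares the outcome, case by case, with the
classification of Kazhdan--Lusztig and Reeder \cite{KL,Re} and with the
decompositions found by Mui\'c \cite{Mu} and Ram \cite{Ram}. Bijections with
correcting cocharacters were later obtained in much greater generality
\cite{So1,ABPS1,ABPS2}, from harmonic analysis or from the Kazhdan--Lusztig
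classification. We know of no proof of the whole of Theorem~\ref{thm:main}
other than that of \cite{ABP}.

Like \cite{ABP}, we start from Roche's reduction to an affine Hecke algebra.
From there on we use the two standard presentations of that algebra, Steinberg's
freeness theorem, and commutative algebra. The classification of the simple
modules comes out of the proof. Cells enter only as labels, and a final Note
shows that our labels are those given by the asymptotic algebra.
\end{rem}

\begin{rem}
Several ideas are borrowed. Chains of idempotent ideals with commutative corners
come from the theory of affine cellular algebras \cite{KX}. For
$\widetilde{\rG}_2$ the closest work is \cite{GM,Xie,GP}, where the cell ideals
and cell modules are described through the Kazhdan--Lusztig basis; the six words
in Lemma~\ref{lem:G2corners} occur in \cite[\S3.3]{Xie}. The modules of
Lemma~\ref{lem:G2points} are $W$-graph modules as in \cite{L83}, and their
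weights are known from \cite{Ram}. The two arrows in Lemma~\ref{lem:chain}
generalize examples in \cite[\S7]{ABP1} and \cite{ABPS3}. The proof of
Lemma~\ref{lem:temp} uses the extremal weight familiar from the Langlands
classification.
\end{rem}

Section 2 contains the algebraic mechanism, and Section 3 the background.
Section 4 states the key result, Proposition~\ref{prop:key}, and treats what is
common to all $\fs$. Sections 5--7 contain the computations which depend on
$\fs$. Section 8 deduces the five parts of the theorem, for all $\fs$ at once.

\section{The strategy of the proof}\label{sec:strategy}

Let $A$ be a unital finite type $k$-algebra, and let $e_1,\dots,e_n=1$ be
idempotents of $A$, not necessarily commuting. Let $I_j$ be the two-sided ideal
generated by $e_1,\dots,e_j$, with $I_0=0$, and put
\[A_j=A/I_{j-1},\qquad B_j=e_jA_je_j .\]
For any idempotent $e$, the exact functor $L\mapsto eL$ gives a bijection from
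the simple $A$-modules not killed by $e$ to the simple $eAe$-modules
\cite[\S6.2]{Gr}. So we have a bijection, preserving central characters,
\begin{equation}\label{eq:bij}
\Irr(A)\longrightarrow\bigsqcup_j\Irr(B_j),\qquad L\mapsto e_jL,
\end{equation}
where $j$ is the first index with $e_jL\ne0$. We shall choose the $e_j$ so that
$\bigoplus B_j$ is the coordinate algebra of the extended quotient. First we
show how to realize \eqref{eq:bij} by a geometric equivalence.

\smallskip
\noindent\textbf{Definition.} A \emph{splitting of the $j$-th layer} is a
morphism $\psi_j\colon A_j\to S_j$ of finite type $k$-algebras whose restriction
to $B_j$ is spectrum preserving.

\begin{lem}\label{lem:chain}
If every layer has a splitting, then the morphisms
\[A\longrightarrow\bigoplus_jS_j\longleftarrow\bigoplus_jB_j\]
given by the $\psi_j$ form a geometric equivalence which induces \eqref{eq:bij}.
\end{lem}

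\begin{proof}
Simple modules over a finite type algebra are finite-dimensional. The primitive
ideals containing the annihilator of a finite-dimensional module are the
annihilators of its composition factors, where factors with zero action are
discarded. So a morphism is spectrum preserving exactly when each simple module
of the target has a single isomorphism class of composition factors over the
source, and this defines a bijection on simple modules.

The right arrow is spectrum preserving by hypothesis. The left arrow sends $I_j$
into $S_1\oplus\dots\oplus S_j$, and on the $j$-th quotients it is the
restriction of $\psi_j$ to $I_j/I_{j-1}=A_je_jA_j$. The simple modules of this
ideal are the simple $A_j$-modules not killed by $e_j$. Let $V$ be a simple
$S_j$-module, and let $L$ run over its $A_j$-composition factors with
$e_jL\ne0$. The composition factors of $V$ over $A_je_jA_j$ are these $L$, and
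those over $B_j$ are the $e_jL$. Hence $\psi_j$ is spectrum preserving on
$A_je_jA_j$ too, and the two arrows match $L$ with $e_jL$.
\end{proof}

\begin{lem}\label{lem:split}
Let $B_j$ be commutative. If $A_je_j$ is a projective $B_j$-module, or if $B_j$
is a principal ideal domain, then the $j$-th layer has a splitting.
\end{lem}

\begin{proof}
Let $P$ be $A_je_j$ in the first case, and $A_je_j$ modulo $B_j$-torsion in the
second. Then $P$ is finitely generated and projective over $B_j$, and
$e_jP=B_j$. Let $\psi_j\colon A_j\to S_j=\mathrm{End}_{B_j}(P)$ be left
multiplication. The simple $S_j$-modules are the fibres $P/P\fm$, one for each
maximal ideal $\fm$ of $B_j$, and $e_j(P/P\fm)=B_j/\fm$.
\end{proof}

\section{Background on $\rG_2$ and its Hecke algebras}

\subsection{Roots}
Let $\Phi\subset X$ be the root system of the \emph{dual} group $\rG_2(\C)$,
with simple roots $\alpha$ (long) and $\beta$ (short). Then
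$X=\Z\alpha\oplus\Z\beta$, and all roots and coroots are primitive vectors. The
highest short root is $\eta=\alpha+2\beta$, and $\eta\perp\alpha$. We use the
coordinates $(\alpha(t),\beta(t))$ on $\Tv$. The reflections $a=s_\alpha$ and
$b=s_\beta$ act by
\[a(x,y)=(x^{-1},xy),\qquad b(x,y)=(xy^3,y^{-1}).\]
Put $r=ab$, so that $r^3=-1$, and put $c=s_\eta=babab$.

Let $R$ be the set of $\gamma\in\Phi$ such that $\lambda\circ\gamma$ is trivial
on $\mathfrak o^\times$, with positive roots $R\cap\Phi^+$. Let $H^\fs$ be the
connected reductive group with maximal torus $\Tv$ and roots $R$. The set $R$ is
the intersection of $\Phi$ with a subgroup of $X$. Now $X$ is generated by a
short root together with any root neither proportional nor orthogonal to it.
Also, two non-proportional long roots generate a group containing all long
roots. After conjugating $\lambda$, we are therefore in one of these cases:
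\[
\begin{array}{c|ccccc}
\text{simple roots of }R&\emptyset&\alpha\text{ or }\beta&
\alpha,\ \alpha+3\beta&\alpha,\ \eta&\alpha,\ \beta\\ \hline
H^\fs&\Tv&\GL(2,\C)&\SL(3,\C)&\SO(4,\C)&\rG_2(\C)
\end{array}
\]
From now on ``simple'' and ``dominant'' refer to $R$. By Theorem~\ref{thm:roche}
below, $W$ is the Weyl group of $R$.

\subsection{The extended quotient and its cocharacters}\label{sec:ext}
The identity of $W$ contributes the surface $\Tv/W$ to $\Tv\q W$.

Since $\gamma$ and $\gamma^\vee$ are primitive, the fixed locus of a reflection
$s_\gamma$ is $\ker\gamma\cong\C^\times$. The centralizer of $s_\gamma$ is
$W\cap\{\pm1,\pm s_\gamma\}$. So each conjugacy class of reflections contributes
one curve $Z_\gamma$. It is $\ker\gamma$ if $-1\notin W$, and the quotient of
$\ker\gamma$ by inversion if $-1\in W$.

The rotations $w=r,r^2,r^3$ have $\det(1-w)=1,3,4$ fixed points, namely $(1,1)$,
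the $(1,\zeta)$ with $\zeta^3=1$, and the $(\pm1,\pm1)$. Passing to orbits under
the centralizers gives the isolated points of $\Tv\q W$. We divide them into two
groups, writing $\varepsilon=e^{2\pi i/3}$.
\[
\begin{array}{c|l|l}
H^\fs&\text{the set }Y_\reg&\text{other isolated points}\\ \hline
\SL(3,\C)&[r^2,(1,\zeta)],\ \zeta^3=1&\\
\SO(4,\C)&[r^3,(1,\pm1)]&pt_*=[r^3,(-1,1)]\\
\rG_2(\C)&[r,(1,1)]&pt_1=[r^3,(1,1)],\ \ pt_2=[r^3,(1,-1)],\\
&&pt_3=[r^2,(1,\varepsilon)],\ \ pt_4=[r^2,(1,1)]
\end{array}
\]
In each case the second coordinate identifies $Y_\reg$ with
$\bigcap_{\gamma\in R}\ker\gamma$.

\smallskip
\noindent\textbf{Definition.} We attach cocharacters to the components by
\[
h(\tau)=\begin{cases}
1&\text{on $\Tv/W$ and on $pt_*$},\\
\gamma^\vee(\tau^{-1})&\text{on $Z_\gamma$},\\
(\tau^{-2},1)&\text{on $pt_1,\dots,pt_4$},\\
\prod_{\gamma\in R,\,\gamma>0}\gamma^\vee(\tau^{-1})&\text{on $Y_\reg$},
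\end{cases}
\]
and put $\pi_\tau[w,t]=W\cdot h(\tau)t$. Here we use the representatives
$(s_\gamma,t)$ on $Z_\gamma$, and the listed representatives of the isolated
points.

\smallskip
On a curve, replacing $(\gamma,t)$ by $(w\gamma,wt)$ replaces $h(\tau)t$ by its
image under $w$, and a change of sign of $\gamma$ is the case $w=s_\gamma$. So
$\pi_\tau(z)$ is well defined, and it is a morphism in $(z,\tau)$. Each
$\pi_\tau$ is finite, because $(w,t)\mapsto h(\tau)t$ is a closed embedding of
the chosen component of $\widetilde{\Tv}$ into $\Tv$. Clearly $\pi_1=\pi$.

At each isolated point other than $pt_*$ we have $\alpha(h(\tau)t)=\tau^{-2}$.
Therefore
\begin{equation}\label{eq:image}
\pi_\tau(\Tv\q W-\Tv/W)=
\{Wt:\gamma(t)=\tau^{-2}\text{ for some }\gamma\in R\}\cup\{\pi(pt_*)\},
\end{equation}
where the last term is present only for $\SO(4,\C)$.

\subsection{The affine Hecke algebra}
We have $\tW=W_{\rm a}\rtimes\Omega$, where $W_{\rm a}=\Z R\rtimes W$, and
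$\Omega\cong X/\Z R$ is the group of elements of length zero. The set $\Sigma$
of Coxeter generators of $W_{\rm a}$ consists of the simple reflections of $W$
and, for each irreducible component of $R$ with highest short root $\gamma$, the
element $\gamma s_\gamma\in X\rtimes W$. The algebra $\cH$ has a basis
$(T_w)_{w\in\tW}$, with $T_wT_{w'}=T_{ww'}$ when lengths add, and
$(T_s-v)(T_s+v^{-1})=0$ for $s\in\Sigma$. We write $\omega$ for $T_\omega$ when
$\omega\in\Omega$.

Suppose $J\subset\Sigma$ generates a finite group $W_J$, with longest element
$w_J$. Then
\[C_J=\sum_{w\in W_J}v^{\ell(w)-\ell(w_J)}T_w\]
is a positive multiple of an idempotent $e_J$. In any module, $e_J$ projects
onto the space where $T_s=v$ for all $s\in J$. In particular $C_s=T_s+v^{-1}$
equals $\delta e_s$, where $\delta=v+v^{-1}$. If $ss'$ has order $2$, $3$ or
$6$, the quadratic relations alone show that $C_{\{s,s'\}}$ equals respectively
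\begin{equation}\label{eq:dihedral}
C_sC_{s'},\qquad C_sC_{s'}C_s-C_s,\qquad Q(C_sC_{s'}),
\quad\text{where }Q(y)=y(y-1)(y-3).
\end{equation}
The braid relation says precisely that this expression is symmetric in $s,s'$.

We recall the Bernstein presentation \cite[\S3]{L89}. There is an embedding
$\cO(\Tv)=\C[X]\to\cH$, $x\mapsto\theta_x$, with $\theta_x=T_x$ for dominant
$x$. The $T_w$ with $w\in W$ form a basis of $\cH$ as a left and as a right
$\cO(\Tv)$-module, and the centre of $\cH$ is $k$. For a simple root $\gamma$,
$s=s_\gamma$ and $f\in\cO(\Tv)$ we have
\begin{equation}\label{eq:bernstein}
T_sf-s(f)T_s=(v-v^{-1})\,\frac{f-s(f)}{1-\theta_{-\gamma}} .
\end{equation}
In particular,
\begin{equation}\label{eq:conj}
\theta_x=T_s\theta_{x-\gamma}T_s\quad\text{if }\langle x,\gamma^\vee\rangle=1 .
\end{equation}

The \emph{weights} of a finite-dimensional $\cH$-module are its composition
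factors over $\cO(\Tv)$, viewed as points of $\Tv$. Using an invariant inner
product on $X_\R=X\otimes\R$, define $\log|t|\in X_\R$ by
$(x,\log|t|)=\log|x(t)|$. A module is \emph{tempered} if $(\nu,\log|t|)\le0$ for
all its weights $t$ and all dominant $\nu\in X_\R$.

We need two families of induced modules. For $t\in\Tv$ let
$M(t)=\cH\otimes_{\cO(\Tv)}\C_t$. For a simple root $\gamma$ and
$t\in\ker\gamma$, put $t_\gamma=\gamma^\vee(v^{-1})t$, so that
$\gamma(t_\gamma)=q^{-1}$. By \eqref{eq:bernstein}, the formulas
$f\mapsto f(t_\gamma)$ and $T_{s_\gamma}\mapsto-v^{-1}$ define a character of
the subalgebra generated by $\cO(\Tv)$ and $T_{s_\gamma}$. Let $M_\gamma(t)$ be
the $\cH$-module induced from it. It has the basis $T_w\otimes1$, for $w\in W$
with $w\gamma>0$. By \eqref{eq:bernstein}, $\cO(\Tv)$ acts triangularly on the
vectors $T_w\otimes1$ in both modules. So
\begin{equation}\label{eq:weights}
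\begin{aligned}
&\text{the weights of $M(t)$ are the $wt$, for $w\in W$;}\\
&\text{the weights of $M_\gamma(t)$ are the $wt_\gamma$, for $w\in W$ with
$w\gamma>0$.}
\end{aligned}
\end{equation}
The central characters of these modules are $\pi_v[1,t]$ and
$\pi_v[s_\gamma,t]$.

\subsection{Representations}
All that we use about the $p$-adic group is the following.

\begin{thm}[Roche]\label{thm:roche}
Let $p\ne2,3,5$. Then $W$ is the Weyl group of $R$, and there is a Morita
equivalence of $k$-algebras between $\cH^\fs(G)$ and $\cH$. It matches the
composition factors of $I(\lambda\chi_t)$ with those of $M(t)$, with
multiplicities. It matches tempered irreducible representations with tempered
simple modules.
\end{thm}

See \cite[\S\S6--9]{Roc}. For the last assertion see also \cite[\S5]{BC} and
\cite{So2}.

\section{Preparatory results}

We apply Section~\ref{sec:strategy} to $A=\cH$, with $e_j=e_{J_j}$ as in
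Table~\ref{tab}. For $\rG_2(\C)$ we write $\Sigma=\{a,b,d\}$, with $d=\eta c$.
For $\SO(4,\C)$ we write $\Sigma=\{a,a',c,c'\}$, with $a'=\alpha a$ and
$c'=\eta c$. Below each $J_j$ the table shows a union $Y_j$ of components, and
in each case $\Tv\q W=\bigsqcup_jY_j$.

\begin{table}[ht]
\[
\begin{array}{c|c|cccccc}
H^\fs&j&1&2&3&4&5&6\\ \hline
\Tv&J_j&\emptyset\\
&Y_j&\Tv\\ \hline
\GL(2,\C)&J_j&\{s_\gamma\}&\emptyset\\
&Y_j&\Tv/W&Z_\gamma\\ \hline
\SL(3,\C)&J_j&\{a,bab\}&\{a\}&\emptyset\\
&Y_j&\Tv/W&Z_\alpha&Y_\reg\\ \hline
\SO(4,\C)&J_j&\{a,c\}&\{a,c'\}&\{c\}&\{a\}&\emptyset\\
&Y_j&\Tv/W&pt_*&Z_\alpha&Z_\eta&Y_\reg\\ \hline
\rG_2(\C)&J_j&\{a,b\}&\{b,d\}&\{a,d\}&\{b\}&\{a\}&\emptyset\\
&Y_j&\Tv/W&Z_\alpha&Z_\beta&pt_1,pt_2,pt_3&pt_4&Y_\reg
\end{array}
\]
\caption{The idempotents and the pieces of $\Tv\q W$.}\label{tab}
\end{table}

\begin{prop}\label{prop:key}
For each $j$ there is an isomorphism of $k$-algebras $B_j\cong\cO(Y_j)$, where
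$k$ acts on $\cO(Y_j)$ through $\pi_v$. The simple $\cH$-modules which then
correspond to isolated points under \eqref{eq:bij} are tempered.
\end{prop}

We write $L(z)$ for the simple $\cH$-module which corresponds to $z\in Y_j$. The
proposition is the sum of Lemmas~\ref{lem:surface}--\ref{lem:SO4}.

\begin{lem}\label{lem:surface}
We have $B_1=ke_1\cong k$ and $\dim e_1M(t)=1$. The module $L[1,t]$ is the
unique composition factor of $M(t)$ not killed by $e_1$.
\end{lem}

\begin{proof}
This is the Satake isomorphism. The module $\cH e_1$ is free over $\cO(\Tv)$
with basis $e_1$. For $s=s_\gamma$ with $\gamma$ simple, \eqref{eq:bernstein}
gives
\[(T_s-v)fe_1=(v\theta_{-\gamma}-v^{-1})\,
\frac{f-s(f)}{1-\theta_{-\gamma}}\,e_1 .\]
So $fe_1\in e_1\cH e_1$ if and only if $f$ is $W$-invariant. Finally, $M(t)$ is
the regular representation of the Hecke algebra of $W$, so $e_1$ has rank one on
it.
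\end{proof}

\begin{lem}\label{lem:rank}
Let $\gamma$ be a simple root, $t\in\ker\gamma$, and $Y_j=Z_\gamma$. Then
$I_{j-1}M_\gamma(t)=0$ and $\dim e_jM_\gamma(t)=1$.
\end{lem}

\begin{proof}
The trace of $e_J$ on $M_\gamma(t)$ is an integer which depends continuously on
$(v,t)\in[1,\infty)\times\ker\gamma$, so we may compute it at $v=1$, $t=1$.
There $\tW$ acts through $W$, by the representation induced from the sign
character of $\langle s_\gamma\rangle$. Let $m$ be the number of conjugates of
$s_\gamma$ in $W$. The induced character is $|W|/2$ at the identity,
$-|W|/(2m)$ at these conjugates, and zero elsewhere. If $m_J$ of the conjugates
lie in the isomorphic image of $W_J$ in $W$, we obtain
\[\dim e_JM_\gamma(t)=\frac{|W|}{2|W_J|}\Bigl(1-\frac{m_J}m\Bigr).\]
Both $d$ and $c'$ map to $c$, and $\langle b,c\rangle$ is the group of order $6$
containing the three reflections in short roots. So Table~\ref{tab} gives
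$m_J=m$ for $J=J_1,\dots,J_{j-1}$. For $J=J_j$ the triple $(|W|,|W_J|,m_J/m)$ is
$(2,1,0)$ for $\GL(2,\C)$, is $(6,2,\frac13)$ for $\SL(3,\C)$, is $(4,2,0)$ for
both curves of $\SO(4,\C)$, and is $(12,6,0)$ and $(12,4,\frac13)$ for the two
curves of $\rG_2(\C)$. Each gives dimension one.
\end{proof}

The next lemma identifies the corner belonging to a curve as soon as we know
that it has one generator. We never have to compute how that generator acts.

\begin{lem}\label{lem:curve}
Let $Y_j$ be a curve. Suppose that $B_j$ is a quotient of $\C[y]$ if $-1\in W$,
and of $\C[y,y^{-1}]$ if $-1\notin W$. Then there is a unique isomorphism of
$k$-algebras $B_j\cong\cO(Y_j)$. For any simple root $\gamma$ with
$Y_j=Z_\gamma$, the module $L[s_\gamma,t]$ is the unique composition factor of
$M_\gamma(t)$ not killed by $e_j$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rank}, each $x\in B_j$ acts on the line $e_jM_\gamma(t)$ by a
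scalar. This scalar is the trace of $x$ on $M_\gamma(t)$, so it is a regular
function of $t$. We obtain a morphism of $k$-algebras
$\iota\colon B_j\to\cO(\ker\gamma)$. The target is finite over the image
$\bar k$ of $k$, so $\iota(B_j)\supset\bar k$ is infinite-dimensional. Proper
quotients of $\C[y]$ and $\C[y,y^{-1}]$ are finite-dimensional. Hence $\iota$ is
injective, and $B_j$ is $\C[y]$ or $\C[y,y^{-1}]$ respectively. In particular
$B_j$ is integrally closed.

For all but finitely many $t\in\ker\gamma$, the only root taking the value
$q^{-1}$ at $t_\gamma$ is $\gamma$. For such $t$, an equation
$t_\gamma=wt'_\gamma$ forces $w\gamma=\gamma$, and hence
$[s_\gamma,t]=[s_\gamma,t']$. So the finite morphism $\pi_v$ is generically
injective on $Z_\gamma$, and $\cO(Z_\gamma)$ is the normalization of $\bar k$.
It follows that
\[\cO(Z_\gamma)\subset\iota(B_j)\subset\cO(\ker\gamma).\]
If $-1\notin W$, the outer rings are equal. If $-1\in W$, they form an integral
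extension of degree two, so the integrally closed ring $\iota(B_j)$ is one of
them. It is the smaller one, since $\C[y]$ has no nonconstant units. The
isomorphism is unique because $\cO(Z_\gamma)$ lies in the fraction field of
$\bar k$. The last assertion follows from the definition of $\iota$.
\end{proof}

\begin{lem}\label{lem:reg}
Proposition~\ref{prop:key} holds for $Y_n=Y_\reg$.
\end{lem}

\begin{proof}
The ideal $I_{n-1}$ contains every $e_s$ with $s\in\Sigma$. For $\rG_2(\C)$ this
follows from $C_d=C_dC_bC_d-C_{\{b,d\}}$, and in the other two cases from
conjugation by $\Omega$. So these $e_s$ generate $I_{n-1}$, and
$B_n=\C[\Omega]$. Its simple modules are the $|\Omega|$ characters of $\cH$ with
all $T_s=-v^{-1}$. Each is determined by its weight, at which every simple root
takes the value $q^{-1}$, by \eqref{eq:conj}. The points with this property are
the $h(v)t$, where $h$ is the cocharacter of $Y_\reg$ and
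$t\in\bigcap_{\gamma\in R}\ker\gamma$. There are $|X/\Z R|=|\Omega|$ of them, so
each occurs exactly once. The characters are tempered because $\log|h(v)t|$ is a
combination of positive roots with negative coefficients.
\end{proof}

\section{The Iwahori point}

Here $H^\fs=\rG_2(\C)$ and $\Omega=1$. The products $ab$, $bd$, $ad$ have orders
$6$, $3$, $2$. We write $\ka,\kb,\kd$ for the generators $C_a,C_b,C_d$ of $\cH$.
By \eqref{eq:dihedral}, passing to $A_2$, $A_3$, $A_4$ imposes in turn the
relations
\begin{equation}\label{eq:rel}
Q(\ka\kb)=Q(\kb\ka)=0;\qquad \kb\kd\kb=\kb,\ \ \kd\kb\kd=\kd;\qquad
\ka\kd=\kd\ka=0 .
\end{equation}

\begin{lem}\label{lem:G2corners}
The algebras $B_2$ and $B_3$ are quotients of $\C[y]$, so Lemma~\ref{lem:curve}
applies to them. The algebra $B_4$ is a quotient of $\C[y]/(Q)$, with
$y=\delta^{-1}\kb\ka\kb$, and $B_5=\C e_5$.
\end{lem}

\begin{proof}
$\bullet$ \emph{The corner $B_2$.} Put $e=e_2$ and $y=e\ka e$. Multiplying $e$
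on either side by $\kb$ or $\kd$ gives $\delta e$, and
$\kb\kd\kb-\kb=\kd\kb\kd-\kd=\kappa e$ for a scalar $\kappa$. In $A_2$ we have
\begin{align}
\delta\,\kd\kb\ka e&=\kd\kb\kd\ka e=\kappa y+\delta\,\ka e,\label{eq:1}\\
\delta^2\,e\ka\kb\ka e&=\kappa y^2+\delta^2y,\label{eq:2}\\
\ka\kb\ka\kb\ka e&=4\,\ka\kb\ka e-3\,\ka e.\label{eq:3}
\end{align}
Here \eqref{eq:1} uses $\ka\kd=\kd\ka$, equation \eqref{eq:2} is \eqref{eq:1}
multiplied on the left by $e\ka$, and \eqref{eq:3} is $Q(\ka\kb)e=0$. Let $V$ be
the right $\C[y]$-module generated by
\[e,\quad\ka e,\quad\kb\ka e,\quad\ka\kb\ka e,\quad\kb\ka\kb\ka e,\quad
\kd\kb\ka\kb\ka e .\]
Multiplying one of these on the left by $\ka$, $\kb$ or $\kd$ gives a multiple
of an element of the list, with five exceptions. Two are covered by \eqref{eq:1}
and \eqref{eq:3}. The others are
\begin{gather*}
\kd\cdot\ka\kb\ka e=\ka\cdot\kd\kb\ka e\in\ka e\,\C[y],\qquad
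\ka\cdot\kd\kb\ka\kb\ka e=\kd\,(4\,\ka\kb\ka e-3\,\ka e),\\
\kb\cdot\kd\kb\ka\kb\ka e=\kappa\,e\ka\kb\ka e+\kb\ka\kb\ka e,
\end{gather*}
and these lie in $V$ as well, the last by \eqref{eq:2}. So $V=A_2e$, and
$B_2=eV$ is generated by $y$, again by \eqref{eq:2}.

$\bullet$ \emph{The corner $B_3$.} Put $e=e_3=\delta^{-2}\ka\kd$, and consider
$eme$ for a monomial $m$ in $\ka,\kb,\kd$. Letters $\ka,\kd$ at the ends of $m$
are absorbed by $e$. Between two consecutive letters $\kb$ stands a multiple of
$1$, $\kd$, $e$ or $\ka$. In the first two cases we can shorten $m$, since
$\kb^2=\delta\kb$ and $\kb\kd\kb=\kb$. In the third case $eme$ is a product of
two shorter expressions. So $B_3$ is generated by the elements
\[e\kb(\ka\kb)^ie=\delta^{-1}e(\ka\kb)^{i+1}e,\qquad i\ge0 .\]
Since $Q(\ka\kb)=0$, the values $i=0,1$ suffice. For $i=0$ we get the scalar
$e\kb e=\delta^{-2}e\kd\kb\kd e=\delta^{-1}e$.

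$\bullet$ \emph{The corners $B_4$ and $B_5$.} In $A_4$ we have $e_3=0$, so the
same reduction shows that $B_4$ is spanned by the $\kb(\ka\kb)^i=\delta y^i$.
Moreover $\delta Q(y)=\kb\,Q(\ka\kb)=0$. In $A_5$ we have $\kb=0$ and
$\kd=\kd\kb\kd=0$, so $A_5$ is spanned by $1$ and $e_5$.
\end{proof}

\begin{lem}\label{lem:G2points}
Proposition~\ref{prop:key} holds for $j=4,5$.
\end{lem}

\begin{proof}
We exhibit four $A_4$-modules and find their weights. Put
$g_s=-vT_s=1-vC_s$. The dominant element $\eta=dbabab$ has length $6$, so
$\theta_\eta=T_dT_bT_aT_bT_aT_b$. Applying \eqref{eq:conj} twice, we get
\begin{equation}\label{eq:theta}
\theta_\beta=q^{-1}g_a^{-1}g_b^{-1}g_dg_bg_ag_b,\qquad
\theta_{\alpha+\beta}=q^{-1}g_a\theta_\beta g_a .
\end{equation}

$\bullet$ \emph{The points $pt_1$ and $pt_2$.} Let $\zeta=1$ and $\zeta=-1$
respectively. On $\C^3$, with coordinates $(x_a,x_b,x_d)$, let $g_s$ change only
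the coordinate $x_s$, as follows:
\[g_a\colon x_a\mapsto x_b-qx_a,\quad
g_b\colon x_b\mapsto q\bigl((2+\zeta)x_a-x_b+x_d\bigr),\quad
g_d\colon x_d\mapsto x_b-qx_d .\]
The operators $\ka,\kb,\kd$ have rank one and trace $\delta$, so the quadratic
relations hold. We have $\ka\kd=\kd\ka=0$, $\kb\kd\kb=\kb$, $\kd\kb\kd=\kd$ and
$\kb\ka\kb=(2+\zeta)\kb$. Since $Q(2+\zeta)=0$, all the relations \eqref{eq:rel}
hold, and they imply the braid relations. So this is an $A_4$-module, and $y$
acts on the image of $e_4$ by $2+\zeta$.

The vector $m=(1,1+q,q)$ is fixed by $g_a$. Applying $g_b,g_a,g_b,g_d$ in turn
gives
\begin{gather*}
(1,\,q(1+\zeta),\,q),\qquad(q\zeta,\,q(1+\zeta),\,q),\\
(q\zeta,\,q^2(1+\zeta),\,q),\qquad(q\zeta,\,q^2(1+\zeta),\,q^2\zeta).
\end{gather*}
The last vector is $q\zeta\,g_bm$. By \eqref{eq:theta}, $m$ has weight
$t=(q^{-1},\zeta)$. The vectors $m$ and $g_bm$ are independent, and by
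\eqref{eq:bernstein} they span an $\cO(\Tv)$-stable plane with weights $t$ and
$bt=(\zeta q^{-1},\zeta)$. Since $\det g_s=-q$, \eqref{eq:theta} gives
$\det\theta_\alpha=\det\theta_\beta=q^{-1}$. So the third weight is
$(\zeta q,q^{-1})=abt$.

$\bullet$ \emph{The point $pt_3$.} Delete the coordinate $x_a$ from the formulas
above, and put $g_a=1$. Again \eqref{eq:rel} holds; now $e_4$ has rank one and
$y=0$. The operator
\[g_dg_b\colon(x_b,x_d)\mapsto(q(x_d-x_b),-qx_b)\]
has trace $-q$ and determinant $q^2$, and it is conjugate to $q\theta_\beta$.
Also $\theta_\alpha=q^{-1}$. So the weights are $t=(q^{-1},\varepsilon)$ and
$bt=(q^{-1},\varepsilon^{-1})$.

$\bullet$ \emph{The point $pt_4$.} The character $g_a=-q$, $g_b=g_d=1$ is an
$A_5$-module with $e_5=1$. Its weight is $(q,q^{-1})=a(q^{-1},1)$.

All three roots of $Q$ have occurred as values of $y$, so $B_4\cong\C^3$, and
$B_5\cong\C$. The weights of the $i$-th module lie in the orbit $\pi_v(pt_i)$,
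so the $k$-structures are as claimed. The coordinates of each weight have
absolute values $(q^{-1},1)$ or $(q,q^{-1})$. The dominant cone is spanned by
$\alpha+2\beta$ and $2\alpha+3\beta$, so all four modules, and their composition
factors, are tempered.
\end{proof}

\section{The cases $H^\fs=\GL(2,\C)$ and $H^\fs=\SL(3,\C)$}

\begin{lem}\label{lem:typeA}
In both cases $B_2$ is a quotient of $\C[y,y^{-1}]$, so Lemma~\ref{lem:curve}
applies to it.
\end{lem}

\begin{proof}
For $\GL(2,\C)$ we have $\Omega\cong\Z$, and a generator exchanges the two
elements of $\Sigma$. So $B_2=\cH/I_1=\C[\Omega]$.

For $\SL(3,\C)$, a generator $\omega$ of $\Omega\cong\Z/3\Z$ permutes $\Sigma$
cyclically. So $\cH$ is generated by $\omega$ and $e=e_a$, and $B_2$ is
generated by $e\omega e$ and $e\omega^{-1}e$. By \eqref{eq:dihedral} we have
$C_sC_{s'}C_s=C_s$ in $A_2$ for all $s\ne s'$. Hence the product of the two
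generators, in either order, is
$e(\omega^{\pm1}e\omega^{\mp1})e=\delta^{-2}e$.
\end{proof}

\section{The case $H^\fs=\SO(4,\C)$}

Here $W_{\rm a}=\langle a,a'\rangle\times\langle c,c'\rangle$ is a product of
two infinite dihedral groups. We have $\Omega=\{1,\omega\}$, where $\omega$
exchanges $a$ with $a'$ and $c$ with $c'$.

\begin{lem}\label{lem:SO4}
Proposition~\ref{prop:key} holds for $j=2$. The algebras $B_3$ and $B_4$ are
quotients of $\C[y]$, so Lemma~\ref{lem:curve} applies to them.
\end{lem}

\begin{proof}
In $A_2$ we have $e_ae_c=0=e_{a'}e_{c'}$. So $e_2=e_ae_{c'}$ is killed by $e_c$
and $e_{a'}$, and $A_2e_2$ is spanned by $e_2$ and $\omega e_2$. As
$e_2\omega e_2=\omega e_{a'}e_ce_2=0$, we get $B_2=\C e_2$. Now induce to $\cH$
the character
\[T_a,T_{c'}\mapsto v,\qquad T_{a'},T_c\mapsto-v^{-1}\]
of the Hecke algebra of $W_{\rm a}$. The resulting two-dimensional module is
killed by $e_1$ but not by $e_2$, so $B_2\cong\C$. On it
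$\theta_\alpha=T_{a'}T_a$ and $\theta_\eta=T_{c'}T_c$ both act by $-1$. So its
weights lie in the orbit $\{(-1,\pm1)\}=\pi_v(pt_*)$, and it is tempered.

In $A_3$, each of $e_a,e_{a'}$ annihilates each of $e_c,e_{c'}$. So a monomial
in the generators $e_a,e_c,\omega$ vanishes if it contains both $e_a$ and $e_c$.
Hence $B_3$ is generated by $e_c\omega e_c$, and $B_4$ by $e_a\omega e_a$.
\end{proof}

This completes the proof of Proposition~\ref{prop:key}. In the present case
$\Tv/W$ is singular, and the first layer needs a splitting of its own.

\begin{lem}\label{lem:cone}
The first layer has a splitting.
\end{lem}

\begin{proof}
Let $\cH'\supset\cH$ be the affine Hecke algebra obtained by enlarging $X$ to
$X'=\Z\frac\alpha2\oplus\Z\frac\eta2$. Its centre is $k'=\C[y_1,y_2]$, where
$y_1=\theta_{\alpha/2}+\theta_{-\alpha/2}$ and
$y_2=\theta_{\eta/2}+\theta_{-\eta/2}$. The subring $k$ is the fixed ring of the
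involution $\sigma\colon y_i\mapsto-y_i$. The module $\cH'e_1\cong\C[X']$ is
free of rank $4$ over $k'$, so left multiplication gives a $k$-linear morphism
$\psi\colon\cH\to\Mat_4(k')$. By the proof of Lemma~\ref{lem:surface},
$\psi(e_1)$ is an idempotent of rank one.

Let $\fn=(y_1,y_2)\subset k'$ and $\fm_0=\fn\cap k$, and consider the finite
type $k$-algebra
\[S=k'+\fn\sigma\subset k'\rtimes\langle\sigma\rangle .\]
We claim that $S$ has exactly one simple module over each maximal ideal $\fm$ of
$k$. If $\fm\ne\fm_0$, then $S$ agrees with the crossed product after
localization at $\fm$, and $\sigma$ exchanges the two points over $\fm$. So
$S/\fm S=(\C\times\C)\rtimes\langle\sigma\rangle=\Mat_2(\C)$. For $\fm_0$,
observe that the ideal $N=\fn+\fn\sigma$ satisfies $S/N=\C$, and that
$N^3\subset\fm_0S$ because $\fn^2=\fm_0k'$. This proves the claim.

Regard $\psi$ as a morphism $\cH\to\Mat_4(S)$. The simple modules of $\Mat_4(S)$
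are the $V^4$, with $V$ simple over $S$. Since $V$ contains a $k'$-stable line,
$\psi(e_1)V^4\ne0$. On this space $B_1=ke_1$ acts by the central character of
$V$. By the claim, $\psi$ is spectrum preserving on $B_1$.
\end{proof}

{\sc Note.} At the corresponding point, the proof of \cite[Lemma~8.1]{ABP} uses
a homomorphism $\delta_0$ which embeds the torsion $k$-module $\C$ into a
torsion-free one. That map is therefore not $k$-linear. All the morphisms used
here are $k$-linear, as move (ii) requires.

\section{The five parts of the theorem}

\begin{lem}
Parts {\rm(1)} and {\rm(4)} of Theorem~\ref{thm:main} hold.
\end{lem}

\begin{proof}
For $j>1$, the algebra $B_j\cong\cO(Y_j)$ is either a principal ideal domain or
a finite product of copies of $\C$, so Lemma~\ref{lem:split} gives a splitting.
The same lemma applies for $j=1$ when $H^\fs\ne\SO(4,\C)$, because
$\cH e_1\cong\C[X]$ is then free over $k=\C[X]^W$. This is clear for $\Tv$ and
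$\GL(2,\C)$. For $\SL(3,\C)$ and $\rG_2(\C)$ it is Steinberg's theorem
\cite{St}, since $X$ is the weight lattice of $R$. For $\SO(4,\C)$ we have
Lemma~\ref{lem:cone}. Now Theorem~\ref{thm:roche}, Lemma~\ref{lem:chain} and
Proposition~\ref{prop:key} give
\[\cH^\fs(G)\asymp\cH\asymp\bigoplus_jB_j\cong\cO(\Tv\q W),\]
with $k$ acting on the right through $\pi_v$. The finite morphisms $\pi_\tau$
deform this $k$-structure, by move (iii), to the standard one given by
$\pi_1=\pi$. The resulting bijection $\mu$ sends $z$ to the representation
corresponding to $L(z)$, whose central character is $\pi_v(z)$.
\end{proof}

\begin{lem}
Part {\rm(2)} of Theorem~\ref{thm:main} holds, with a family satisfying
\eqref{eq:support}.
\end{lem}

\begin{proof}
Let $\fX\subset(\Tv/W)\times\C^\times$ be the hypersurface defined by
\[f_\tau=\prod_{\gamma\in R}(1-\tau^2\theta_\gamma)\in k[\tau,\tau^{-1}].\]
For $\SO(4,\C)$, take instead its scheme-theoretic union with
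$\{\pi(pt_*)\}\times\C^\times$. No specialization of $f_\tau$ is zero in the
domain $k$, so $k[\tau,\tau^{-1}]/(f_\tau)$ is torsion-free over
$\C[\tau,\tau^{-1}]$. The coordinate ring of the union embeds in the product of
this ring with $\C[\tau,\tau^{-1}]$, so it is torsion-free too. Thus $\fX$ is
flat over $\C^\times$, and \eqref{eq:support} follows from \eqref{eq:image}.

Let $\tau\in\{1,v\}$. For $\SO(4,\C)$ the value of $f_\tau$ at $\pi(pt_*)$ is
$(1+\tau^2)^4\ne0$, so the union is disjoint near this fibre. To see that
$\fX_\tau$ is reduced, it therefore suffices to show that $f_\tau$ divides every
$g\in k$ which vanishes on its zero set. As both are $W$-invariant, we may check
this in the factorial ring $\cO(\Tv)$. There each $1-\tau^2\theta_\gamma$ is
prime and divides $g$. For $\tau=v$ no two of these primes are associate, and we
are done. For $\tau=1$ only those of $\gamma$ and $-\gamma$ are associate. Write
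$g=(1-\theta_\gamma)g'$. Then $s_\gamma(g')=-\theta_\gamma g'$, so $g'$ vanishes
on $\ker\gamma$, and $(1-\theta_\gamma)^2$ divides $g$, as required.

Finally, every simple module with central character $Wt$ occurs in $M(t)$, by
Theorem~\ref{thm:roche}, and $L[1,t]$ occurs exactly once, by
Lemma~\ref{lem:surface}. So $I(\lambda\chi_t)$ is reducible if and only if
$Wt=\pi_v(z)$ for some $z\notin\Tv/W$. By \eqref{eq:support},
$\fR^\fs=\fX_{\sqrt q}$.
\end{proof}

\begin{lem}
Part {\rm(3)} of Theorem~\ref{thm:main} holds.
\end{lem}

\begin{proof}
Label the components of $Y_j$ by the two-sided cell containing $w_{J_j}$. For
$j=1$ this is $\bc_0$. After \S\ref{sec:ext} and the two preceding lemmas, it
remains to see that $h$ depends only on the label. Lusztig's function
$\mathbf a$ is constant on two-sided cells, and $\mathbf a(w_J)=\ell(w_J)$
\cite[Ch.~13--15]{L03}. So we need only compare sets $J$ in Table~\ref{tab} with
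the same $\ell(w_J)$. There are three such pairs. For $\{b\}$ and $\{a\}$ in the
case of $\rG_2(\C)$, both cocharacters are $(\tau^{-2},1)$. For $\{a,c\}$ and
$\{a,c'\}$, both are trivial. For $\{c\}$ and $\{a\}$ in the case of
$\SO(4,\C)$, the labels differ, because the cells of $W_{\rm a}$ are products of
cells of its two factors and $\Omega$ preserves each factor.
\end{proof}

\begin{lem}\label{lem:temp}
Part {\rm(5)} of Theorem~\ref{thm:main} holds.
\end{lem}

\begin{proof}
The isolated points lie in $E\q W$, and their modules are tempered by
Proposition~\ref{prop:key}. If $t\in E$, then $M(t)$ and $M_\gamma(t)$ are
tempered by \eqref{eq:weights}, since $\log|wt|=0$ and $\log|wt_\gamma|$ is a
negative multiple of $w\gamma$. So $L(z)$ is tempered for all $z\in E\q W$.

Now let $z\in Y_j$ lie outside $E\q W$. Write $z=[w,t]$ with $\nu=\log|t|\ne0$
dominant. If $w=1$, put $M=M(t)$ and $u=t$. Otherwise $w=s_\gamma$ with
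$\gamma>0$. The stabilizer $\{1,s_\gamma\}$ of the dominant vector $\nu$ is
generated by simple reflections, so $\gamma$ is simple; put $M=M_\gamma(t)$ and
$u=t_\gamma$. In both cases $M$ is generated by a vector of weight $u$, and
$(\nu,\log|u|)=(\nu,\nu)>0$.

Let $L(z')$, with $z'\in Y_i$, be a simple quotient of $M$. It has the weight
$u$, so it is not tempered, and $z'$ is not isolated. Since $I_{j-1}M=0$, we
have $i\ge j$. If $i=j$, then $L(z')=L(z)$ by Lemma~\ref{lem:surface} or
Lemma~\ref{lem:curve}, and we are done.

Suppose that $i>j$. Then $Y_i$ is a curve. By Lemma~\ref{lem:curve} and
\eqref{eq:weights}, we have $\gamma'(u)=q^{-1}$ for some positive root $\gamma'$
with $Y_i=Z_{\gamma'}$. If $w=1$, this contradicts the dominance of $\nu$. If
$w=s_\gamma$, Table~\ref{tab} shows that $\gamma$ is long and $\gamma'$ is
short. Then $\langle\gamma',\gamma^\vee\rangle\le1$, and
\[|\gamma'(u)|=|\gamma'(t)|\,v^{-\langle\gamma',\gamma^\vee\rangle}
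\ge v^{-1}>q^{-1},\]
again a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\medskip
{\sc Note.} In \cite{ABP} the labels come from the asymptotic algebra. In terms
of the Kazhdan--Lusztig basis $(C_w)$, for which $C_{w_J}=C_J$, the cell $\bc$
attached in this way to a simple module $L$ is characterized as follows
\cite[\S3]{LIII}: $C_wL\ne0$ for some $w\in\bc$, and $C_wL=0$ whenever
$\mathbf a(w)>\mathbf a(\bc)$. We check that for $z\in Y_j$ the cell of $L(z)$
is our label. Since $C_{J_j}L(z)\ne0$, it suffices to show that $C_w\in I_{j-1}$
whenever $\mathbf a(w)>\ell(w_{J_j})$.

For the groups at hand, every $w$ can be written as $xw_Jx'$, with lengths
adding and $\ell(w_J)=\mathbf a(w)$. This is immediate in types
$\widetilde{\rm A}_1$ and $\widetilde{\rm A}_1\times\widetilde{\rm A}_1$. In
types $\widetilde{\rm A}_2$ and $\widetilde{\rG}_2$ it is read off from the
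description of the cells in \cite[\S11]{LI}; see also \cite[\S3.3]{Xie}. By
Table~\ref{tab}, either $J$ is $\Omega$-conjugate to one of
$J_1,\dots,J_{j-1}$, or $J=\{d\}$ and $j=n$. In both cases $C_J\in I_{j-1}$. Now
$T_xC_JT_{x'}-C_w$ is a combination of elements $C_{w'}$ with $\ell(w')<\ell(w)$
and $\mathbf a(w')\ge\mathbf a(w)$, so the assertion follows by induction on
$\ell(w)$.

\end{document}
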